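\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\Rbar}{\overline{\mathbb R}}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Asymptotic values of holomorphic, harmonic,\\ and Baire functions on the disc
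\footnote{{\it Keywords}: asymptotic value, boundary function, set of curvilinear convergence, Baire class, tangential approximation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the sets of boundary points at which a function on the unit disc can have a limit along an arc. For holomorphic functions and for harmonic functions these are exactly the $F_{\sigma\delta}$ sets, and the limits can be prescribed as freely as for continuous functions. For functions of Baire class one they are exactly the differences of two $F_{\sigma\delta\sigma}$ sets, and for Borel functions exactly the coanalytic sets. This answers questions raised by Kaczynski in 1967 and 1969.
\end{abstract}

\section{Introduction}

Limits along arcs are a classical substitute for radial limits when a function on the unit disc $\D$ obeys no growth condition, see \cite{Bag,BP,Mac}. A function $f$ from $\D$ to a metric space $Y$ has the \emph{asymptotic value} $y\in Y$ at a point $\zeta$ of the unit circle $\T$ if
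\begin{equation}\label{eq:asymptotic}
\lim_{z\to\zeta,\ z\in\gamma\cap\D}f(z)=y
\end{equation}
for some arc $\gamma\subset\D\cup\{\zeta\}$ ending at $\zeta$. The points where an asymptotic value exists form the \emph{set of curvilinear convergence} $A(f)$. A \emph{boundary function} of $f$ selects one asymptotic value at each point of $A(f)$.

Suppose that $f$ is a continuous map into the Riemann sphere $\Chat$. By results of McMillan \cite{McM} and Kaczynski \cite{K66}, $A(f)$ is an $F_{\sigma\delta}$ set, and every boundary function is of \emph{honorary Baire class two}: it is of the first class after a countable set is discarded. McMillan asked whether these conditions are also sufficient, and Kaczynski \cite{K69} proved that they are. He left open the following problems, the first at the end of \cite{K69} and both at the end of his thesis \cite{K67}.
\begin{itemize}
\item Is every $F_{\sigma\delta}$ subset of $\T$ the set of curvilinear convergence of a \emph{real-valued} continuous function? Can a boundary function of honorary Baire class two be prescribed as well?
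\item Is $A(f)$ a Borel set when $f$ is a real-valued Borel function? Is it so when $f$ is of Baire class one?
\end{itemize}
As far as we know, these have not been answered since. Here we solve both, and in each case we find the exact class of sets that occur.

The first problem has a positive answer, even within the class of harmonic functions. We write $\Rbar:=[-\infty,\infty]$ and regard real functions as maps into $\Rbar$; precise definitions are collected in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:harmonic}
Let $A\subset\T$ and $\varphi\colon A\to\Rbar$. The following are equivalent.
\begin{enumerate}[(i)]
\item There is a continuous $f\colon\D\to\Rbar$ with $A(f)=A$ and with boundary function $\varphi$.
\item $A$ is an $F_{\sigma\delta}$ set and $\varphi$ is of honorary Baire class two.
\item There is a harmonic $f\colon\D\to\R$ with $A(f)=A$ and with boundary function $\varphi$.
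\end{enumerate}
\end{theorem}

If $\varphi$ is finite, then $f$ has a finite asymptotic value at every point of $A$ and no asymptotic value elsewhere. So the answer does not depend on whether infinite limits are admitted. The same proof strengthens the main theorem of \cite{K69} from continuous to holomorphic functions.

\begin{theorem}\label{thm:holomorphic}
Let $A\subset\T$ and $\varphi\colon A\to\Chat$. There is a holomorphic $f\colon\D\to\C$ with $A(f)=A$ and with boundary function $\varphi$ if and only if $A$ is an $F_{\sigma\delta}$ set and $\varphi$ is of honorary Baire class two.
\end{theorem}

Thus every boundary function of a continuous map is also a boundary function of a holomorphic one, with the same domain.

We turn to the second problem. The definition of $A(f)$ quantifies over all arcs. It therefore only shows that $A(f)$ is analytic when $f$ is of class one, and that $A(f)$ is a projection of a coanalytic set when $f$ is Borel. In three dimensions the set can fail to be Borel already for a continuous function \cite{K69b}. In the plane we obtain the following.

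\begin{theorem}\label{thm:baire}
A set $A\subset\T$ equals $A(f)$ for some $f\colon\D\to\R$ of Baire class one if and only if $A$ is the difference of two $F_{\sigma\delta\sigma}$ sets. In particular, such a set is always Borel.
\end{theorem}

One step higher the sets cease to be Borel, and after that nothing new appears.

\begin{theorem}\label{thm:borel}
For $A\subset\T$ the following are equivalent.
\begin{enumerate}[(i)]
\item $A=A(f)$ for a Borel function $f\colon\D\to\R$.
\item $A=A(f)$ for a function $f\colon\D\to\R$ of Baire class two.
\item $A$ is coanalytic.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:measurable}
The set of curvilinear convergence of a Borel function on $\D$ is Lebesgue measurable and has the Baire property, but it need not be a Borel set.
\end{corollary}

The necessary conditions in Theorems \ref{thm:baire} and \ref{thm:borel} hold for any complete separable target, and the functions that we construct for the converse are bounded. Again it does not matter whether infinite limits are admitted.

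To prove Theorems \ref{thm:harmonic} and \ref{thm:holomorphic}, we encode the boundary data on a graph in $\D$ and approximate there with an error that vanishes at $\T$. This use of approximation theory goes back to Bagemihl and Seidel \cite{BS}. The point is to choose the graph so that it also controls the arcs which do not lie in it.

Theorems \ref{thm:baire} and \ref{thm:borel} rest on a structure theorem for completely arbitrary functions, Theorem \ref{thm:structure}, which removes the quantifier over arcs. Like Bagemihl's ambiguous point theorem \cite{Bag} and the work in \cite{K66,McM}, it exploits the fact that plane arcs must either meet or be ordered. Planarity plays a similar role in the study of arc components by Becker and Pol \cite{BeP}, and in the theorem of Debs and Saint Raymond \cite{DSR} that arcwise connection is a Borel relation on a plane $G_\delta$ set. We do not use these results on arc components.

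Section \ref{sec:prelim} contains definitions and the results that we quote. Theorems \ref{thm:harmonic} and \ref{thm:holomorphic} are proved in Section \ref{sec:holomorphic}. In Section \ref{sec:baire} we prove the structure theorem and derive the necessary conditions for Baire functions. Section \ref{sec:examples} provides the examples which complete the proofs of Theorems \ref{thm:baire} and \ref{thm:borel}, followed by some applications.

\section{Preliminaries}\label{sec:prelim}

A \emph{path at} $\zeta\in\T$ is a continuous map $\gamma\colon[0,1]\to\overline\D$ with $\gamma([0,1))\subset\D$ and $\gamma(1)=\zeta$. An injective path is an \emph{arc at} $\zeta$, and we identify it with its image. The image of a path at $\zeta$ contains an arc at $\zeta$, so paths may be used in \eqref{eq:asymptotic}. The same terms are used in the upper half-plane $\HH$, with $\R$ in place of $\T$.

We give $\Chat$ the geodesic metric $\rho$ of the unit sphere, and $\Rbar$ the metric $\rho(a,b):=|\arctan a-\arctan b|$. In both cases $\rho(a,b)\le 2|a-b|$ for finite $a,b$.

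Our reference for descriptive set theory is \cite{Kec}. A map is \emph{$F_\sigma$-measurable} if preimages of open sets are $F_\sigma$ relative to its domain. Pointwise limits of continuous maps have this property. A real function on a separable metric space is of Baire class one if and only if it is $F_\sigma$-measurable, and of class two if and only if preimages of open sets are $G_{\delta\sigma}$; see \cite[Section 24]{Kec}. A difference of two $F_{\sigma\delta\sigma}$ sets is the same thing as an intersection of an $F_{\sigma\delta\sigma}$ set and a $G_{\delta\sigma\delta}$ set.

\begin{definition}
A map $\varphi$ defined on $A\subset\T$ is of \emph{honorary Baire class two} if there is a countable set $N\subset A$ such that $\varphi|_{A\setminus N}$ is $F_\sigma$-measurable.
\end{definition}

In \cite{K69} it is required that $\varphi$ agree off a countable set with a pointwise limit of continuous maps on $A$. This implies our condition, so our existence theorems apply under either definition.

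\begin{theorem}[{\cite{McM,K66}; see also \cite{K69}}]\label{thm:mcmillan}
If $f\colon\D\to\Chat$ is continuous, then $A(f)$ is an $F_{\sigma\delta}$ set and every boundary function of $f$ is of honorary Baire class two.
\end{theorem}

The same holds for the target $\Rbar$, which is homeomorphic to a closed subset of $\Chat$.

Let $\D^*=\D\cup\{*\}$ be the one-point compactification of $\D$. We need the following case of the theorems of Arakelian and Nersesian.

\begin{theorem}[{\cite{Ara,Ner}; see \cite[Chapter IV, \S3]{Gai}}]\label{thm:carleman}
Let $E$ be a relatively closed subset of $\D$ with empty interior, such that $\D^*\setminus E$ is connected and locally connected. Given continuous functions $g\colon E\to\C$ and $\eps\colon E\to(0,\infty)$, there is a holomorphic function $f$ on $\D$ with $|f-g|<\eps$ on $E$.
\end{theorem}

A \emph{Peano continuum} is a locally connected continuum. Such a continuum is arcwise connected. By Sierpi\'nski's criterion, a continuum is Peano if and only if for every $k$ it is a finite union of continua of diameter at most $1/k$; see \cite[Chapter VIII]{Nad}. Consider the compact subsets of a compact metric space, with the Hausdorff metric. Being connected is a closed condition, and so is being a union of $n$ continua of diameter at most $1/k$. Hence the Peano continua form an $F_{\sigma\delta}$ set.

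The following standard device will be used twice.

\begin{lemma}\label{lem:counter}
In a metric space, let $F_1,F_2,\ldots$ be closed sets and let $I_1\supset I_2\supset\ldots$ be sets containing a point $x$, with $\diam I_n\to0$. Let $i(n)$ be the least $i<n$ such that $I_n\cap F_i\ne\emptyset$, and let $i(n):=n$ if there is none. Then $i(n)$ is eventually constant if and only if $x\in\bigcup_iF_i$, and in that case $x\in F_{i(n)}$ for all large $n$.
\end{lemma}

\begin{proof}
For fixed $i$, we have $x\in F_i$ if and only if $I_n$ meets $F_i$ for all $n$. Thus $i(n)$ eventually equals the least $i$ with $x\in F_i$ if there is one, and tends to infinity otherwise.
\end{proof}

\section{Holomorphic and harmonic functions}\label{sec:holomorphic}

Throughout this section, $(Y,Y_0)$ is either $(\Chat,\C)$ or $(\Rbar,\R)$, and $D=\{d_1,d_2,\ldots\}$ is a countable dense subset of $\T$, listed without repetition.

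Let $\I_1$ consist of the two closed subarcs of $\T$ with endpoints $d_1,d_2$. For $I\in\I_n$, let $d_I$ be the first point of $D$ in the interior of $I$. It divides $I$ into two closed arcs, the \emph{children} of $I$, and these children form $\I_{n+1}$. Put $\I:=\bigcup_n\I_n$. By induction, $d_1,\ldots,d_{n+1}$ are endpoints of arcs in $\I_n$. Hence the mesh of $\I_n$ tends to zero, and each $d_k$ with $k\ge3$ equals $d_I$ for exactly one $I$. A point $\zeta\in\T\setminus D$ lies in the interior of a unique arc $I_n(\zeta)\in\I_n$.

Our first lemma is a form of the Hahn--Sierpi\'nski theorem on convergence sets, with a prescribed limit.

\begin{lemma}\label{lem:values}
Let $B\subset\T\setminus D$ be an $F_{\sigma\delta}$ set and let $\psi\colon B\to Y$ be $F_\sigma$-measurable. There are points $v_I\in Y_0$, $I\in\I$, with $v_I=0$ for $I\in\I_1$, and with the following property. For $\zeta\in\T\setminus D$, the sequence $(v_{I_n(\zeta)})_n$ converges in $Y$ if and only if $\zeta\in B$, and then its limit is $\psi(\zeta)$.
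\end{lemma}

\begin{proof}
Write $B=\bigcap_{k\ge1}B_k$ with $F_\sigma$ sets $B_k$. Cover $Y$ by finitely many open balls of radius $2^{-k}$. The preimage of each ball is the intersection of $B$ with an $F_\sigma$ subset of $B_k$. Thus there are closed sets $F_{k,i}\subset\T$ and points $y_{k,i}\in Y$ such that
\[
B=\bigcap_k\bigcup_iF_{k,i}\qquad\text{and}\qquad\rho(\psi,y_{k,i})<2^{-k}\ \text{ on }B\cap F_{k,i}.
\]
Fix $\zeta\notin D$ and write $I_n:=I_n(\zeta)$. Let $i_k(n)$ be given by Lemma \ref{lem:counter} for the sets $(F_{k,i})_i$, let $i_k(0):=0$, and put
\[
t_n:=\sum_{\{k:\ i_k(n)\ne i_k(n-1)\}}2^{-k}\in[0,1].
\]
Then $t_n\to0$ if and only if every $i_k$ is eventually constant, that is, if and only if $\zeta\in B$.

Put $y_k(n):=y_{k,i_k(n)}$. Let $k(n)$ be the largest $k\le n$ such that $\rho(y_j(n),y_k(n))\le2^{1-j}$ for all $j\le k$, and let $w_n:=y_{k(n)}(n)$. Suppose that $\zeta\in B$, and fix $m$. For large $n$ we have $\rho(y_j(n),\psi(\zeta))<2^{-j}$ for all $j\le m$. Hence $k(n)\ge m$, and
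\[
\rho(w_n,\psi(\zeta))\le\rho(w_n,y_m(n))+2^{-m}\le3\cdot2^{-m}.
\]
Thus $w_n\to\psi(\zeta)$ when $\zeta\in B$.

Both $t_n$ and $w_n$ depend only on the arc $I_n$. Choose $w_n'\in Y$, also depending only on $I_n$, with $\rho(w_n,w_n')=t_n$. For the descendants $I$ of $I_n$ in $\I_{2n}$, let $v_I$ be a point of $Y_0$ within distance $1/n$ of $w_n$. For those in $\I_{2n+1}$, do the same with $w_n'$. If $\zeta\in B$, then $v_{I_n(\zeta)}\to\psi(\zeta)$. If $\zeta\notin B$, then $t_n\not\to0$, and the sequence is not Cauchy.
\end{proof}

Next we construct the graph. For $I\in\I$, let $c_I$ be the chord with the same endpoints as $I$, and let $m_I$ be its midpoint. Denoting the children of $I$ by $I',I''$, set
\[
E:=\D\cap\bigcup_{I\in\I}\big(c_I\cup[m_I,m_{I'}]\cup[m_I,m_{I''}]\cup[m_I,d_I]\big).
\]
Each $d\in D$ is the endpoint of a distinguished segment $\sigma_d\subset E$. It is $[m_I,d)$ when $d=d_I$, and it is the appropriate half of the open chord $(d_1,d_2)$ when $d\in\{d_1,d_2\}$.

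\begin{lemma}\label{lem:graph}
The set $E$ satisfies the hypotheses of Theorem \ref{thm:carleman}.
\end{lemma}

\begin{proof}
The closed triangles with sides $c_I,c_{I'},c_{I''}$ have disjoint interiors and cover $\D$, and a compact subset of $\D$ meets only finitely many of them. So $E$ is relatively closed and has empty interior. The three segments issuing from $m_I$ cut the triangle belonging to $I$ into four triangles, each with exactly one vertex on $\T$. The interiors of these smaller triangles are the components of $\D\setminus E$. Each of them has $*$ in its closure, so $\D^*\setminus E$ is connected.

Local connectedness needs to be checked only at $*$. Let $Q\subset\D$ be compact. Replace each of the finitely many components meeting $Q$ by a small homothetic copy, centered at its vertex on $\T$, which misses $Q$. The part removed lies in a compact subset of $\D$. What remains, together with $*$, is a connected neighborhood of $*$ in $\D^*\setminus E$ that misses $Q$.
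\end{proof}

\begin{lemma}\label{lem:model}
Let $B\subset\T\setminus D$ be an $F_{\sigma\delta}$ set, and let $\psi\colon B\cup D\to Y$ be such that $\psi|_B$ is $F_\sigma$-measurable. There is a continuous $g\colon E\to Y_0$ such that every function $F\colon\D\to Y_0$ satisfying
\begin{equation}\label{eq:close}
|F(z)-g(z)|\le1-|z|\quad\text{for all }z\in E
\end{equation}
has the following properties.
\begin{enumerate}[(a)]
\item For $d\in D$, $F$ tends to $\psi(d)$ along $\sigma_d$.
\item At $\zeta\in\T\setminus D$, $F$ has an asymptotic value in $Y$ if and only if $\zeta\in B$, and then $\psi(\zeta)$ is the only one.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the points $v_I$ from Lemma \ref{lem:values} and put $g(m_I):=v_I$. For $I\notin\I_1$, let $g:=v_I$ on all of $c_I\cap\D$. If $I'$ is a child of $I$, let $g$ on $[m_I,m_{I'}]$ trace a path in $Y_0$ from $v_I$ to $v_{I'}$ whose $\rho$-diameter is at most $2\rho(v_I,v_{I'})$. On $\sigma_d$, extend $g$ continuously from the initial point, with values in $Y_0$ and with limit $\psi(d)$ at $d$. These segments form a locally finite family and meet only at the points $m_I$, so $g$ is continuous.

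If \eqref{eq:close} holds, then $\rho(F(z),g(z))\to0$ as $|z|\to1$ in $E$. This gives (a). Let $\zeta\notin D$ and $I_n:=I_n(\zeta)$. If $\zeta\in B$, then $F\to\psi(\zeta)$ along the polygonal path through $m_{I_1},m_{I_2},\ldots$, which ends at $\zeta$.

Conversely, suppose that $F\to y$ along an arc $\gamma$ at $\zeta$. For large $n$, the chord $c_{I_n}$ separates $\zeta$ from the initial point of $\gamma$ in $\overline\D$. Thus $\gamma$ meets $c_{I_n}\cap\D$ at a point $z_n$, and $z_n\to\zeta$. Since $g(z_n)=v_{I_n}$, we get $v_{I_n}\to y$. By Lemma \ref{lem:values}, $\zeta\in B$ and $y=\psi(\zeta)$.
\end{proof}

This is enough when $A$ is dense. In general we must also remove the asymptotic values at the points of $D$ that lie outside $\overline A$. We do so by an oscillating change of variables.

\begin{proof}[Proof of Theorems \ref{thm:harmonic} and \ref{thm:holomorphic}]
The conditions on $A$ and $\varphi$ are necessary by Theorem \ref{thm:mcmillan}. Assume that they hold, and let $K:=\overline A$. Choose a countable dense subset $D_A$ of $A$ such that $\varphi$ is $F_\sigma$-measurable on $B:=A\setminus D_A$. Then $B$ is an $F_{\sigma\delta}$ set. Choose disjoint countable sets $D_0,D_1\subset\T\setminus K$, both dense in $\T\setminus K$, and let $D:=D_A\cup D_0\cup D_1$. Put $\psi:=\varphi$ on $A$ and $\psi:=j$ on $D_j$, $j=0,1$. Let $E$ and $g$ be as above.

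For $\theta\in\R$, let $\delta(\theta):=\min\{1,\dist(\theta,\{\tau:e^{i\tau}\in K\})\}$, with $\delta\equiv1$ if $K=\emptyset$. Define
\[
h(re^{i\theta}):=re^{i\theta'},\qquad\text{where}\quad\theta':=\theta+\frac{\delta(\theta)}2\sin\frac1{1-r}.
\]
As $\delta$ is $1$-Lipschitz and $2\pi$-periodic, $h$ is a homeomorphism of $\D$ preserving $|z|$. The hypotheses of Theorem \ref{thm:carleman} are topological, so by Lemma \ref{lem:graph} they hold for $h^{-1}(E)$. We obtain a holomorphic function $f$ with $|f-g\circ h|<1-|z|$ on $h^{-1}(E)$. If $Y_0=\R$, replace $f$ by its real part. In both cases $F:=f\circ h^{-1}$ satisfies \eqref{eq:close}.

First let $\zeta=e^{i\tau}\in K$. Then $\delta(\theta)\le|\theta-\tau|$, and so
\[
\tfrac12|\theta-\tau|\le|\theta'-\tau|\le\tfrac32|\theta-\tau|.
\]
Since also $|\theta'-\theta|\le1/2$, we have $z\to\zeta$ if and only if $h(z)\to\zeta$. Hence $f$ and $F$ have the same asymptotic values at $\zeta$. By Lemma \ref{lem:model}, $\varphi(\zeta)$ is one of them if $\zeta\in A$. If $\zeta\in K\setminus A$, then $\zeta\notin B\cup D$, and there are none.

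Now let $\zeta=e^{i\tau}\notin K$, and let $\gamma$ be an arc at $\zeta$. For $t$ near $1$, write $h(\gamma(t))=r(t)e^{i\theta'(t)}$ with the continuous argument given by the definition of $h$. Then $r(t)\to1$, and
\[
\liminf_{t\to1}\theta'(t)=\tau-\delta(\tau)/2,\qquad\limsup_{t\to1}\theta'(t)=\tau+\delta(\tau)/2.
\]
The open interval between these numbers is nonempty and corresponds to an arc of $\T\setminus K$. For $j=0,1$, it therefore contains a number $\tau_j$ with $d:=e^{i\tau_j}\in D_j$. Near $\T$, the segment $\sigma_d$ is given in polar coordinates by a continuous function $\theta_d(r)$ tending to $\tau_j$ as $r\to1$. The function $\theta'(t)-\theta_d(r(t))$ changes sign arbitrarily close to $t=1$, so $h(\gamma(t))\in\sigma_d$ for a sequence of times tending to $1$. By Lemma \ref{lem:model}(a), both $0$ and $1$ are cluster values of $f\circ\gamma=F\circ h\circ\gamma$. Thus $\zeta\notin A(f)$.
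\end{proof}

\section{Baire functions}\label{sec:baire}

Here it is convenient to work in $\HH$. A M\"obius map transfers the results to $\D$, since the classes of sets involved are unaffected by adding or removing a point. Let $(Y,\rho)$ be a complete separable metric space and let $f\colon\HH\to Y$ be an \emph{arbitrary} function. We write $\osc(f,S):=\diam f(S\cap\HH)$.

A \emph{crosscut} is an arc $c$ which has endpoints $a<b$ on $\R$ and otherwise lies in $\HH$. We say that it \emph{surrounds} the points of $(a,b)$. Let $\Omega(c)\subset\HH$ be the Jordan domain bounded by $c\cup[a,b]$. It has the same diameter as $c$. If $c$ surrounds $x$, then $\Omega(c)$ contains all $z\in\HH$ with $|z-x|<\dist(x,c)$.

Let $T_k$ be the open set of points surrounded by some crosscut $c$ with $\diam c<1/k$ and $\osc(f,c)<1/k$, and put $T:=\bigcap_kT_k$.

\begin{lemma}\label{lem:surrounded}
$A(f)\cap T$ is an $F_{\sigma\delta}$ set.
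\end{lemma}

\begin{proof}
Let $K_{k,n}$ be the closure of the set of points of $\R$ at which there is an arc $\beta$ with $\diam\beta>1/n$ and $\osc(f,\beta)<2^{-k}$. We claim that
\[
A(f)\cap T=T\cap\bigcap_k\bigcup_nK_{k,n}.
\]
The inclusion $\subset$ follows by taking short terminal subarcs of an arc along which $f$ converges. Conversely, suppose that $x\in T$ and $x\in K_{k,n_k}$ for all $k$. Choose crosscuts $c_k$ surrounding $x$ such that
\[
\osc(f,c_k)<2^{-k},\qquad\diam c_k<\min\{2^{-k},1/n_k\},\qquad\diam c_{k+1}<\dist(x,c_k).
\]
Then $\HH\cap\overline{\Omega(c_{k+1})}\subset\Omega(c_k)$.

Since $x\in K_{k,n_k}$, there is an arc at a point surrounded by $c_{k+1}$ which has diameter greater than $1/n_k$ and on which the oscillation of $f$ is less than $2^{-k}$. This arc is not contained in $\overline{\Omega(c_k)}$. Follow it from its endpoint on $\R$ until it first meets $c_k$. On the way it meets $c_{k+1}$, so it has a subarc $\beta_k\subset\HH\cap\overline{\Omega(c_k)}$ joining $c_k$ to $c_{k+1}$.

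Now travel along $\beta_1$, then along $c_2$ to the initial point of $\beta_2$, then along $\beta_2$, and so on. The set $c_k\cup\beta_k$ lies within distance $2^{-k}$ of $x$, and $\osc(f,c_k\cup\beta_k)<2^{1-k}$. We thus obtain a path at $x$ along which $f$ is Cauchy. Hence $x\in A(f)$.
\end{proof}

Outside $T$, the relevant arcs will turn out to be disjoint. The next lemma embeds an arbitrary disjoint family of arcs, up to countably many members, in a continuous one.

Let $\Delta$ be the closed upper half of a disc centered on $\R$. Denote its open base by $J\subset\R$, and let $\Sigma:=\partial\Delta\cap\HH$. A \emph{spanning arc} at $x\in J$ joins $x$ to a point of $\Sigma$ and otherwise lies in the interior of $\Delta$. By the Jordan curve theorem, a spanning arc $\lambda$ divides $\Delta$ into two closed connected sets $\Delta^-(\lambda)$ and $\Delta^+(\lambda)$ with intersection $\lambda$. They meet $\overline J$ in the parts to the left and to the right of $x$, respectively.

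\begin{lemma}\label{lem:family}
Let $M\subset J$, and for $a\in M$ let $\gamma_a$ be a spanning arc at $a$. Suppose that these arcs are pairwise disjoint. Then there are an $F_{\sigma\delta}$ set $U\subset J$ and spanning arcs $\lambda_x$ at the points $x\in U$ such that:
\begin{enumerate}[(a)]
\item $M\setminus U$ is countable, and each $x\in U$ is a limit point of $M$ from both sides;
\item $x\mapsto\lambda_x$ is continuous in the Hausdorff metric;
\item if $x\in U$, then $\lambda_x$ contains every connected subset of $\Delta$ that contains $x$ and misses $\gamma_a$ for all $a\in M\setminus\{x\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Delta_a^\pm:=\Delta^\pm(\gamma_a)$. Let $a<b$ be points of $M$. The connected set $\gamma_b$ misses $\gamma_a$ and contains $b$, so it misses $\Delta_a^-$. The connected set $\Delta_a^-$ therefore lies strictly on one side of $\gamma_b$, and we get
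\begin{equation}\label{eq:ordered}
\Delta_a^-\cap\Delta_b^+=\emptyset\quad\text{for }a<b\text{ in }M.
\end{equation}
For $x\in J$ define
\[
L_x^+:=\bigcap_{a\in M,\ a<x}\Delta_a^+,\qquad L_x^-:=\bigcap_{b\in M,\ b>x}\Delta_b^-,\qquad L_x:=L_x^-\cap L_x^+,
\]
an empty intersection being $\Delta$. By \eqref{eq:ordered}, we have $L_x^-\cup L_x^+=\Delta$, and $\gamma_a\subset L_a$ for $a\in M$. Also $x\in L_x$. The set $\{(x,z):z\in L_x\}$ is closed in $J\times\Delta$, so $x\mapsto L_x$ is upper semicontinuous.

Fix a countable base $\mathcal O$ of $\Delta$ consisting of connected, relatively open sets. For $O\in\mathcal O$, the set $J_O:=\{x\in J:L_x\cap O\ne\emptyset\}$ is an interval. Indeed, if $x<y<x'$ and $x,x'\in J_O$, then $O$ meets both $L_y^-\supset L_x$ and $L_y^+\supset L_{x'}$. These two closed sets cover $\Delta$, so $O$ meets their intersection.

Let $Z$ be the countable set of endpoints of the intervals $J_O$. At points of $J\setminus Z$ the map $x\mapsto L_x$ is also lower semicontinuous, and hence continuous in the Hausdorff metric. Let $X$ consist of the points of $J\setminus Z$ that are limit points of $M$ from both sides. Then $X$ is obtained from $\overline M$ by removing a countable set. In particular, $X$ is a $G_\delta$ set and $M\setminus X$ is countable. For $x\in X$ we have $L_x\cap\R=\{x\}$.

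We claim that \emph{if $x\in X$ and $L_x$ contains a spanning arc $\lambda$, then $L_x=\lambda$}. Let $O\in\mathcal O$ meet $L_x$. Since $x$ is an interior point of $J_O$, there are $y<a<a'<x$ with $y\in J_O$ and $a,a'\in M$. By \eqref{eq:ordered}, the connected set $\Delta_a^-$ misses $\Delta_{a'}^+\supset\lambda$. It contains $a$, so it lies in $\Delta^-(\lambda)$. As $O$ meets $L_y\subset\Delta_a^-$, it meets $\Delta^-(\lambda)$. By symmetry $O$ also meets $\Delta^+(\lambda)$, and so it meets $\lambda$. Since $\lambda$ is closed, this proves the claim.

Now let
\[
U:=\{x\in X:\ L_x\text{ is a Peano continuum}\},\qquad\lambda_x:=L_x\quad\text{for }x\in U.
\]
By continuity, $U$ is an $F_{\sigma\delta}$ set and (b) holds. By the claim, $L_a=\gamma_a$ for $a\in M\cap X$, which gives (a).

Let $x\in U$. The upper endpoints of the arcs $\gamma_a$ accumulate, as $a\to x$ in $M$, at a point of $L_x\cap\overline\Sigma$. This point lies in $\Sigma$, because $L_x\cap\R=\{x\}$. Being arcwise connected, $L_x$ then contains a spanning arc, and by the claim it is one. Finally, a connected set as in (c) lies in $\Delta_a^+$ for all $a<x$ and in $\Delta_b^-$ for all $b>x$, where $a,b\in M$. Hence it lies in $L_x$.
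\end{proof}

\begin{theorem}\label{thm:structure}
For every function $f\colon\HH\to Y$ there are $F_{\sigma\delta}$ sets $U_0,U_1,\ldots\subset\R$ with
\[
U_0\subset A(f)\subset\bigcup_{j\ge0}U_j
\]
and with the following property. For each $j\ge1$ there are arcs $\lambda_x^j$ at the points $x\in U_j$, depending continuously on $x$ in the Hausdorff metric, such that $x\in U_j$ belongs to $A(f)$ if and only if $f$ has a limit along $\lambda_x^j$.
\end{theorem}

\begin{proof}
For each $x\in A(f)\setminus T$, choose $k$ with $x\notin T_k$ and an arc at $x$ along which $f$ converges. Take a half-disc $\Delta$ with rational center and radius, with $x$ in its open base and with $\diam\Delta<1/k$. If $\Delta$ is small enough, then a terminal subarc $\gamma_x$ of the chosen arc spans $\Delta$ and satisfies $\osc(f,\gamma_x)<1/(2k)$. The pairs $(k,\Delta)$ divide $A(f)\setminus T$ into countably many classes. Fix one of them, $M'$. We observe the following.
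\begin{quote}
$(\dagger)$ If $\beta,\beta'\subset\Delta$ are arcs at points $a<b$, the oscillation of $f$ on each of them is less than $1/(2k)$, and $(a,b)\cap M'\ne\emptyset$, then $\beta\cap\beta'=\emptyset$.
\end{quote}
Otherwise $\beta\cup\beta'$ would contain a crosscut $c$ from $a$ to $b$ with $\diam c<1/k$ and $\osc(f,c)<1/k$. This is impossible, since $M'\cap T_k=\emptyset$.

Let $M$ be the set of points of $M'$ that are limit points of $M'$ from both sides. Then $M'\setminus M$ is countable, and by $(\dagger)$ the arcs $\gamma_a$, $a\in M$, are pairwise disjoint. Lemma \ref{lem:family} gives a set $U$ and arcs $\lambda_x$.

Suppose that $x\in U$ and that $f$ converges along some arc $\beta$ at $x$. After shortening $\beta$, we have $\beta\subset\Delta$ and $\osc(f,\beta)<1/(2k)$. For every $a\in M\setminus\{x\}$ there is a point of $M$ strictly between $a$ and $x$, so $\beta$ misses $\gamma_a$ by $(\dagger)$. By Lemma \ref{lem:family}(c), $\beta\subset\lambda_x$. Thus $\beta$ is a terminal subarc of $\lambda_x$, and $f$ converges along $\lambda_x$. The converse is trivial.

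List the sets $U$ coming from all the classes as $U_1,U_2,\ldots$, adding empty sets if necessary. They cover $A(f)\setminus T$ except for a countable set $N\subset A(f)$. By Lemma \ref{lem:surrounded}, we may take $U_0:=(A(f)\cap T)\cup N$.
\end{proof}

The necessary conditions in Theorems \ref{thm:baire} and \ref{thm:borel} now follow quickly.

\begin{theorem}\label{thm:upper}
If $f\colon\HH\to Y$ is Borel, then $A(f)$ is coanalytic. If $f$ is $F_\sigma$-measurable, then $A(f)$ is the difference of two $F_{\sigma\delta\sigma}$ sets.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:structure} and fix $j\ge1$. The set
\[
\Gamma_n:=\{(x,z,z')\in U_j\times\HH\times\HH:\ z,z'\in\lambda_x^j,\ |z-x|\le1/n,\ |z'-x|\le1/n\}
\]
is relatively closed in $U_j\times\HH\times\HH$. Let $S_k:=\{(z,z'):\rho(f(z),f(z'))>1/k\}$, and let $W_{k,n}$ be the projection of $\Gamma_n\cap(U_j\times S_k)$ to $U_j$. By the Cauchy criterion,
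\begin{equation}\label{eq:cauchy}
A(f)\cap U_j=U_j\setminus\bigcup_k\bigcap_nW_{k,n}.
\end{equation}
If $f$ is Borel, then each $W_{k,n}$ is analytic. Hence the sets \eqref{eq:cauchy} are coanalytic, and so is their union with $U_0$, which is $A(f)$.

Suppose that $f$ is $F_\sigma$-measurable. Since $Y$ is separable, $S_k$ is a countable union of products of $F_\sigma$ subsets of $\HH$, and so it is $\sigma$-compact. Projection along a compact factor is a closed map. Thus $W_{k,n}$ is $F_\sigma$ relative to $U_j$. By \eqref{eq:cauchy}, $A(f)\cap U_j=G_j\cap U_j$ for a $G_{\delta\sigma\delta}$ set $G_j\subset\R$. Consequently
\[
A(f)=\Big(\bigcup_{j\ge0}U_j\Big)\cap\bigcap_{j\ge1}\big((\R\setminus U_j)\cup G_j\big).
\]
The first set on the right is $F_{\sigma\delta\sigma}$. The second is $G_{\delta\sigma\delta}$, because each $\R\setminus U_j$ is $G_{\delta\sigma}$.
\end{proof}

\section{Examples and applications}\label{sec:examples}

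We now show that all the sets allowed by Theorem \ref{thm:upper} do occur. The examples are built in the unit square, with coordinates $(x,y)$, and then moved to the disc. We call $y$ the \emph{height}.

Let $I_\emptyset:=[0,1]$. For a finite binary word $s$, let $I_{s0}$ and $I_{s1}$ be the second and the fourth closed fifth of $I_s$. These intervals define a Cantor set $C$. For $c\in C$, let $c|n$ be the word of length $n$ with $c\in I_{c|n}$. Fix a continuous nondecreasing function $\kappa\colon[0,1]\to[0,1]$ with $\kappa(C)=[0,1]$. Then $q(c):=e^{2\pi i\kappa(c)}$ maps $C$ continuously onto $\T$.

\begin{definition}
A \emph{lamination} is a compact set $G\subset[1/5,4/5]\times[0,1]$, together with a continuous map $p\colon G\to C$, such that each \emph{leaf} $G_c:=p^{-1}(c)$ meets the line $y=0$ exactly at $(c,0)$. Put $G^+:=G\cap\{y>0\}$. A \emph{descending path} in $G_c$ is a path in $G_c$ that ends at $(c,0)$ and otherwise lies in $G^+$.
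\end{definition}

\begin{lemma}\label{lem:transfer}
Let $G$ be a lamination, let $V:=\{0,1,1/2,1/4,\ldots\}$, and let $w\colon G^+\to V$ be of Baire class $\alpha\in\{1,2\}$. Denote by $C_w$ the set of $c\in C$ such that $w\to0$ along some descending path in $G_c$. Then there is $f\colon\D\to[0,3]$ of Baire class $\alpha$ with $A(f)=q(C_w)$.
\end{lemma}

\begin{proof}
Define the continuous map $\Theta\colon G\to\overline\D$ by
\[
\Theta(x,y):=(1-y/2)\exp\big(2\pi i((1-y)\kappa(x)+yx)\big).
\]
Then $\Theta(c,0)=q(c)$. For $y>0$, the function $(1-y)\kappa(x)+yx$ is strictly increasing in $x\in[1/5,4/5]$ and has values in $(0,1)$. Hence $\Theta$ maps $G^+$ homeomorphically onto a relatively closed subset of $\D$. Let $W:=w\circ\Theta^{-1}$ on this subset and $W:=1$ elsewhere in $\D$. Both $W$ and
\[
f(z):=W(z)\Big(2+\sin\frac1{1-|z|}\Big)
\]
are of class $\alpha$. Clearly $f$ has the asymptotic value $0$ at each point of $q(C_w)$.

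Conversely, suppose that $f\to\ell$ along an arc $\gamma$ at $\zeta$. If $\ell>0$, choose $s\in[1,3]$ such that $\ell$ is not in the closed set $sV$. There are points of $\gamma$ arbitrarily close to $\zeta$ at which $2+\sin(1/(1-|z|))=s$, and at these points $f\in sV$. This is a contradiction, so $\ell=0$ and $W\to0$ along $\gamma$.

It follows that a terminal part of $\gamma\setminus\{\zeta\}$ lies in $\Theta(G^+)$. Its preimage is connected, so it lies in a single leaf $G_c$. Its height tends to zero, so it tends to $(c,0)$. Thus $c\in C_w$ and $\zeta=q(c)$.
\end{proof}

For coanalytic sets, straight leaves suffice.

\begin{example}\label{ex:coanalytic}
Let $A\subset\T$ be coanalytic. The analytic set $C\setminus q^{-1}(A)$ is the projection of a $G_\delta$ set $N\subset C\times[0,1]$, see \cite[Section 14]{Kec}. Take $G:=C\times[0,1]$ with its vertical leaves. Let $w(c,y):=1$ if $(c,\sin^2(1/y))\in N$, and $w(c,y):=0$ otherwise. As the indicator of a $G_\delta$ set, $w$ is of Baire class two. If $q(c)\in A$, then $w$ vanishes on the leaf over $c$. Otherwise it equals $1$ on that leaf at arbitrarily small heights. Hence $C_w=q^{-1}(A)$, and Lemma \ref{lem:transfer} gives a bounded function $f$ of Baire class two with $A(f)=A$.
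\end{example}

For class one we also make use of the shape of the leaves. We fold them repeatedly, as in the usual constructions of chainable continua. Put $\Pi_m:=[2^{-m},\frac32\cdot2^{-m}]$ for $m\ge1$.

\begin{lemma}\label{lem:folding}
For every $F_{\sigma\delta\sigma}$ set $S\subset C$ there is a lamination $G$ such that for all $c\in C$:
\begin{enumerate}[(a)]
\item if $y\in\bigcup_m\Pi_m$, then $(c,y)$ is the only point of $G_c$ at height $y$;
\item $G_c$ contains a descending path if and only if $c\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $S=\bigcup_{m\ge1}\bigcap_{j\ge1}P_{m,j}$, where the $P_{m,j}$ are $F_\sigma$ sets and $\bigcap_jP_{m,j}$ increases with $m$. Apply Lemma \ref{lem:counter} to $P_{m,j}$ and the intervals $I_{c|n}$. Call the word $c|n$, $n\ge2$, \emph{$(m,j)$-marked} if $i(n)\ne i(n-1)$; this depends only on the word. Then $c\in P_{m,j}$ if and only if only finitely many of the words $c|n$ are $(m,j)$-marked.

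Fix a homeomorphism $\Lambda$ of $[0,1]^2$ which is the identity on the boundary and which maps the segments
\[
e_i:=[1/5,4/5]\times\{(3+i)/9\},\qquad i=0,1,2,3,
\]
into $\{y<1/3\}$ for even $i$ and into $\{y>2/3\}$ for odd $i$. To obtain it, shrink the four segments into small disjoint discs and then move these discs. For a path $\beta$ in the square, let $\nu(\beta)$ be the largest number of nonoverlapping parameter intervals on which $\beta$ travels between $\{y\le1/3\}$ and $\{y\ge2/3\}$. It is finite by uniform continuity. If $\beta$ lies in $[1/5,4/5]\times[0,1]$, then on each such interval it visits $e_0,e_1,e_2,e_3$ in this or the reverse order. Therefore
\begin{equation}\label{eq:triple}
\nu(\Lambda\circ\beta)\ge3\nu(\beta).
\end{equation}

Choose pairwise disjoint nondegenerate closed intervals $H_{m,j}\subset(\frac32\cdot2^{-m},2^{1-m})$. Their lengths tend to zero as $m+j\to\infty$. We call the sets $[0,1]\times H_{m,j}$ \emph{bands}. Let $\Psi_n$ be the homeomorphism of the square which acts as the rescaled copy of $\Lambda$ on each of the finitely many rectangles
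\[
I_s\times H_{m,j},\qquad|s|=n,\quad m+j\le n,\quad s\text{ is $(m,j)$-marked},
\]
and as the identity elsewhere. Put
\[
\Phi_n:=\Psi_0\circ\cdots\circ\Psi_{n-1},\qquad R_s:=\Phi_{|s|}(I_s\times[0,1]),\qquad G_c:=\bigcap_nR_{c|n}.
\]
Since $\Psi_{|s|}$ preserves $I_s\times[0,1]$, the sets $R_{s0},R_{s1}$ are disjoint compact subsets of $R_s$. Hence $G:=\bigcup_cG_c=\bigcap_n\bigcup_{|s|=n}R_s$ is compact, and the map sending $G_c$ to $c$ is continuous. As $\Phi_1$ is the identity, $G\subset[1/5,4/5]\times[0,1]$. Each $\Phi_n$ preserves every band and is the identity outside the interiors of the bands. This shows that $G$ is a lamination satisfying (a).

Let $c\in S$, and take $m_0$ such that $c\in P_{m,j}$ for all $m\ge m_0$ and all $j$. For these $m,j$, the maps $\Phi_n$ are eventually independent of $n$ on $\{c\}\times H_{m,j}$. Thus
\[
\beta(y):=\lim_{n\to\infty}\Phi_n(c,y)\in G_c,\qquad0\le y\le2^{1-m_0},
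\]
is well defined and is continuous on each $H_{m,j}$. It equals $(c,y)$ when $y$ is not interior to one of these intervals. On the band over $H_{m,j}$ the maps $\Psi_n$ with $n<m+j$ are the identity, so $\beta(H_{m,j})\subset I_{c|(m+j)}\times H_{m,j}$. The diameters of these rectangles tend to zero. Hence $\beta$ is continuous, and traversed backwards it is a descending path.

Conversely, suppose that $G_c$ contains a descending path. For all large $m$ and all $j$, it has a subpath $\beta$ which stays in the band $[0,1]\times H_{m,j}$ and joins its top to its bottom. Define $\nu$ in this band by rescaling the height. The path $\beta_n:=\Phi_n^{-1}\circ\beta$ lies in $I_{c|n}\times H_{m,j}$ and also joins the top to the bottom, so $\nu(\beta_n)\ge1$. Moreover, $\beta_n=\Psi_n\circ\beta_{n+1}$, and $I_{c|(n+1)}$ lies in the middle three fifths of $I_{c|n}$. If $n\ge m+j$ and $c|n$ is $(m,j)$-marked, then \eqref{eq:triple} gives $\nu(\beta_n)\ge3\nu(\beta_{n+1})$. For all other $n$ we have $\beta_n=\beta_{n+1}$. Since $\nu(\beta)<\infty$, only finitely many of the words $c|n$ are $(m,j)$-marked. Thus $c\in P_{m,j}$ for all large $m$ and all $j$, and so $c\in S$.
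\end{proof}

\begin{example}\label{ex:baire}
Let $A\subset\T$ be the difference of two $F_{\sigma\delta\sigma}$ sets. Then $q^{-1}(A)=S\cap Q$, where $S\subset C$ is $F_{\sigma\delta\sigma}$ and $Q\subset C$ is $G_{\delta\sigma\delta}$. Let $G$ be the lamination given by Lemma \ref{lem:folding} for $S$. Write
\[
Q=\bigcap_{k\ge1}\bigcup_{m\ge1}Q_{k,m},\qquad C\setminus Q_{k,m}=\bigcup_{i\ge1}F_{k,m,i},
\]
where the $Q_{k,m}$ are $G_\delta$ sets increasing with $m$, and the $F_{k,m,i}$ are compact. Choose distinct heights $y_{k,m,i}\in\Pi_m$ so that the closure $\mathcal Y$ of the set of all these heights is countable. Let
\[
w:=2^{-k}\ \text{ on }F_{k,m,i}\times\{y_{k,m,i}\},\qquad w:=0\ \text{ elsewhere in }G^+.
\]
Each set $\{w=2^{-k}\}$ is $\sigma$-compact. The set $\{w=0\}$ is the union of $G^+\cap\{y\notin\mathcal Y\}$ and countably many sets $(C\setminus F)\times\{y\}$ with $F$ compact, so it is $F_\sigma$ as well. Since $w$ takes countably many values, it is of Baire class one.

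By Lemma \ref{lem:folding}(a), a descending path in $G_c$ passes through all points of $\{c\}\times\Pi_m$ when $m$ is large. The value $2^{-k}$ is taken on $\{c\}\times\Pi_m$ if and only if $c\notin Q_{k,m}$. Hence $w\to0$ along the path if and only if, for each $k$, we have $c\in Q_{k,m}$ for all large $m$. This means that $c\in Q$. Together with Lemma \ref{lem:folding}(b), we get $C_w=S\cap Q$. Lemma \ref{lem:transfer} now gives a bounded function $f$ of Baire class one with $A(f)=A$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:baire}, Theorem \ref{thm:borel}, and Corollary \ref{cor:measurable}]
Theorem \ref{thm:baire} follows from Theorem \ref{thm:upper} and Example \ref{ex:baire}. In Theorem \ref{thm:borel}, the implication (ii)$\Rightarrow$(i) is trivial, (i)$\Rightarrow$(iii) is Theorem \ref{thm:upper}, and (iii)$\Rightarrow$(ii) is Example \ref{ex:coanalytic}. The corollary follows because coanalytic sets are measurable and have the Baire property, while some of them are not Borel; see \cite[Sections 14 and 21]{Kec}.
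\end{proof}

We close with two consequences of Section \ref{sec:holomorphic}. Recall that the \emph{MacLane class} \cite{Mac} consists of the nonconstant holomorphic functions $f$ on $\D$ for which $A(f)$ is dense in $\T$. Taking $\varphi(\zeta)=\zeta$ in Theorem \ref{thm:holomorphic}, we obtain the following.

\begin{corollary}
The sets of curvilinear convergence of functions in the MacLane class are exactly the dense $F_{\sigma\delta}$ subsets of $\T$.
\end{corollary}

By Fatou's theorem, the harmonic function in Theorem \ref{thm:harmonic} cannot be bounded unless $A$ has full measure. Boundedness can be had if we ask only for real analyticity.

\begin{example}
Let $A\subset\T$ be an $F_{\sigma\delta}$ set and let $\varphi\colon A\to[-1,1]$ be of honorary Baire class two. Theorem \ref{thm:harmonic}, applied to $\tan(\pi\varphi/2)\colon A\to\Rbar$, gives a harmonic function $u$. Then $f:=\frac2\pi\arctan u$ is real analytic, $|f|<1$, $A(f)=A$, and $\varphi$ is a boundary function of $f$.
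\end{example}

\begin{thebibliography}{99}

\bibitem{Ara} N. U. Arakelian, \emph{Uniform and tangential approximations by analytic functions}, Izv. Akad. Nauk Armjan. SSR Ser. Mat. 3 (1968), 273--286.

\bibitem{Bag} F. Bagemihl, \emph{Curvilinear cluster sets of arbitrary functions}, Proc. Nat. Acad. Sci. U.S.A. 41 (1955), 379--382.

\bibitem{BP} F. Bagemihl and G. Piranian, \emph{Boundary functions for functions defined in a disk}, Michigan Math. J. 8 (1961), 201--207.

\bibitem{BS} F. Bagemihl and W. Seidel, \emph{Some boundary properties of analytic functions}, Math. Z. 61 (1954), 186--199.

\bibitem{BeP} H. Becker and R. Pol, \emph{Note on path-components in complete spaces}, Topology Appl. 114 (2001), 107--114.

\bibitem{DSR} G. Debs and J. Saint Raymond, \emph{On the arc-wise connection relation in the plane}, Topology Appl. 353 (2024), Paper No. 108975.

\bibitem{Gai} D. Gaier, \emph{Lectures on Complex Approximation}, Birkh\"auser, Boston, 1987.

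\bibitem{K66} T. J. Kaczynski, \emph{On a boundary property of continuous functions}, Michigan Math. J. 13 (1966), 313--320.

\bibitem{K67} T. J. Kaczynski, \emph{Boundary functions}, doctoral dissertation, University of Michigan, 1967.

\bibitem{K69} T. J. Kaczynski, \emph{Boundary functions and sets of curvilinear convergence for continuous functions}, Trans. Amer. Math. Soc. 141 (1969), 107--125.

\bibitem{K69b} T. J. Kaczynski, \emph{The set of curvilinear convergence of a continuous function defined in the interior of a cube}, Proc. Amer. Math. Soc. 23 (1969), 323--327.

\bibitem{Kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, New York, 1995.

\bibitem{Mac} G. R. MacLane, \emph{Asymptotic values of holomorphic functions}, Rice Univ. Studies 49 (1963), no. 1.

\bibitem{McM} J. E. McMillan, \emph{Boundary properties of functions continuous in a disc}, Michigan Math. J. 13 (1966), 299--312.

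\bibitem{Nad} S. B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, New York, 1992.

\bibitem{Ner} A. H. Nersesian, \emph{On Carleman sets}, Izv. Akad. Nauk Armjan. SSR Ser. Mat. 6 (1971), 465--471.

\end{thebibliography}
\end{document}
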